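\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\oN}{\overline{\mathcal N}}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\Msix}{\overline M_{0,6}}
\newcommand{\tM}{\widetilde M}
\newcommand{\calB}{\mathcal B}
\newcommand{\calO}{\mathcal O}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\oEff}{\overline{\operatorname{Eff}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}

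\begin{document}

\title{The effective cones of moduli of cubic surfaces with several lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the configurations of marked lines for which the toroidal compactification of the moduli space of complex cubic surfaces has a polyhedral pseudoeffective cone, and in these cases we find all extremal rays. This is deduced from the corresponding result for the quotient of Naruki's space by an arbitrary reflection subgroup of $W(E_6)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A marking of a smooth complex cubic surface is a labelling of its 27 lines. The moduli space of marked cubics has a smooth projective compactification $\oN$, constructed by Naruki \cite{Nar}, on which the Weyl group $W(E_6)$ acts by changing the marking. By \cite[Theorem 1.4]{GKS} it is the toroidal compactification of the ball quotient model of this moduli space. Remembering only some lines $\ell_1,\dots,\ell_k$ amounts to dividing by their pointwise stabilizer, which is generated by the reflections in the roots orthogonal to all the $\ell_i$. This leads to the spaces
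\[
\oM_\Sigma:=\oN/W(\Sigma),
\]
which we consider for every root subsystem $\Sigma\subset E_6$.

The space $\oM_{E_6}$ parameterizes unmarked cubics, and $\oM_{D_5}$ parameterizes cubics with one line. Casalaina-Martin, Grushevsky and Hulek \cite[Theorems 1.1 and 1.3]{CMGH} computed the effective and nef cones of these two spaces, and showed that both effective cones are generated by boundary divisors. In this paper we study the effective cone for all $\Sigma$, and in particular for any number of lines.

Our results involve four kinds of divisors. We take roots up to sign. We call the 40 subsystems of type $3A_2$ \emph{cusps}, and the 45 subsystems of type $D_4$ \emph{tritangents}; each of the latter consists of the roots orthogonal to three coplanar lines. The boundary of $\oN$ consists of a divisor $D_\alpha$ of nodal cubics for each of the 36 roots $\alpha$, and a toroidal divisor $C_c$ for each cusp $c$. For a tritangent $t$, let $E_t$ be the Eckardt divisor, where the three lines pass through a point. Finally, for a cusp $c$ we shall construct an effective divisor
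\begin{equation}\label{equ:F}
F_c\sim\sum_{\alpha\notin c}D_\alpha+2\sum_{c'}C_{c'}-2C_c,
\end{equation}
where $c'$ runs over the 27 other cusps that share a root with $c$. We write $\Eff$ for the cone spanned by the classes of effective divisors, and $\oEff$ for its closure.

\begin{teo}\label{teo:lines}
Let $\oM_\Sigma$ be the moduli space of cubic surfaces with marked lines $\ell_1,\dots,\ell_k$. Then $\oEff(\oM_\Sigma)$ is polyhedral if and only if these lines and the canonical class span a lattice of rank at most $4$. Equivalently, the marking is determined by at most three of the lines. In this case $\Eff(\oM_\Sigma)$ is closed, and its extremal rays are as follows.
\[
\begin{array}{l|c|c|l}
\text{marked lines}&\Sigma&\text{Picard rank}&\text{extremal rays}\\ \hline
\text{none}&E_6&2&2\text{ boundary divisors}\\
\text{one line}&D_5&3&3\text{ boundary divisors}\\
\text{two skew lines}&A_4&6&7\text{ boundary divisors}\\
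\text{two or three coplanar lines}&D_4&6&6\text{ boundary divisors, one }E_t\\
\text{three skew lines}&A_2+A_1&16&20\text{ boundary divisors, one }F_c\\
\text{any other three lines}&A_3&12&14\text{ boundary divisors, two }E_t
\end{array}
\]
\end{teo}

We deduce this from a statement covering all 21 types of subsystems of $E_6$.

\begin{teo}\label{teo:main}
Let $\Sigma\subset E_6$ be a root subsystem.
\begin{itemize}
\item[\rm(i)] If $\Sigma$ has type $A_2$, or type $nA_1$ with $0\le n\le4$, then $\oEff(\oM_\Sigma)$ is not polyhedral.
\item[\rm(ii)] In all other cases $\Eff(\oM_\Sigma)$ is rational polyhedral. Its extremal rays are spanned by the boundary divisors of $\oM_\Sigma$, the images of the $E_t$ with $t\supset\Sigma$, and the images of the $F_c$ with $c\supset\Sigma$. These divisors all span different rays.
\end{itemize}
\end{teo}

Both theorems are proved at the end of \S\ref{sec:nonpoly}. They give the exact range in which the description of the effective cone found in \cite{CMGH} persists.

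\begin{cor}\label{cor:boundary}
The cone $\Eff(\oM_\Sigma)$ is generated by boundary divisors if and only if $\Sigma$ lies in no subsystem of type $D_4$ or $3A_2$, that is, if and only if $\Sigma$ has one of the types
\[
A_3+A_1,\quad A_3+2A_1,\quad A_4,\quad A_4+A_1,\quad A_5,\quad A_5+A_1,\quad D_5,\quad E_6.
\]
\end{cor}

The first two rows of the table are due to \cite{CMGH}, and the first is also due to Schock \cite{Sch}, who described the $W(E_6)$-invariant cones of $\oN$. The proof in \cite{CMGH} identifies $\oM_{D_5}$ with a quotient of a Hassett space and applies results of Rulla \cite{Rul}. We work on $\oN$ itself, and do not use these earlier cases. Our starting point is the method of Keel--McKernan \cite{KM} and Hassett--Tschinkel \cite{HT}, in which an unknown effective divisor is restricted to the known ones. For three skew lines we also keep track of its multiplicities along smaller boundary strata. For part (i) we pass to surfaces. Elliptic curves on surfaces were used to disprove polyhedrality for $\overline M_{0,n}$ by Castravet, Laface, Tevelev and Ugaglia \cite{CLTU} and by Braun \cite{Bra}, and our argument for $4A_1$ borrows periods and reflections from the theory of anticanonical pairs \cite{Loo,Fri}.

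We do not give generators for the cones in part (i). Nor do we treat nef cones, finite generation of Cox rings, or general subgroups of $W(E_6)$; for the latter see Remark \ref{rem:groups}.

\section{The set-up, and the boundary relations}\label{sec:setup}
Divisors have rational coefficients, and $\sim$ denotes $\QQ$-linear equivalence. For $G\subset W(E_6)$, pullback identifies $\Eff(\oN/G)$ with the cone spanned by the $G$-invariant effective divisors on $\oN$. By averaging,
\begin{equation}\label{equ:slice}
\oEff(\oN/G)=\oEff(\oN)\cap\Pic_\RR(\oN)^G.
\end{equation}
Let $\calB$ be the cone spanned by the 76 boundary divisors of $\oN$. Again by averaging, an invariant class in $\calB$ is a non-negative combination of orbit sums of boundary divisors.

We use the following description of $\oN$, for which we refer to \cite{Nar}, \cite[\S\S1--4]{CvG} and \cite[\S2.1]{Sch}.
\begin{itemize}
\item[(N1)] The boundary has simple normal crossings, and its components span $\Pic_\QQ(\oN)$, which has dimension 61. Two divisors $D_\alpha,D_\beta$ meet if and only if $\alpha\perp\beta$, and $D_\alpha$ meets $C_c$ if and only if $\alpha\in c$. The $C_c$ are pairwise disjoint.
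\item[(N2)] Each $D_\alpha$ is isomorphic to $\Msix$, the blow-up of the Segre cubic at its ten nodes. The $D_\beta$ cut out the fifteen planes $\Delta_{ab}$, and the $C_c$ cut out the ten exceptional divisors $\Delta_{abc}$. The normal bundle is $\calO(-H)$, where $H\sim\frac15\sum\Delta_{ab}+\frac35\sum\Delta_{abc}$ is the hyperplane class.
\item[(N3)] Each $C_c$ is isomorphic to $(\PP^1)^3$, with normal bundle $\calO(-1,-1,-1)$. The three roots in a factor $A_2$ of $c$ cut out three fibers of one of the projections.
\item[(N4)] Fix a tritangent $t$, and let $\TT$ be the torus whose character lattice is the root lattice of $t$. In the toric variety of the Weyl chambers, blow up the identity, then the 12 curves given by the $A_3\subset t$, and then the 16 surfaces given by the $A_2\subset t$. Contracting the 12 divisors over the curves yields $\oN$. The root hypertori become the $D_\alpha$ with $\alpha\in t$, and the toric divisors of the 24 minuscule coweights become the other $D_\alpha$. The divisors over the 16 surfaces become the $C_c$ for which $c$ has a factor in $t$, and the toric divisors of the 24 coroots become the other $C_c$. The divisor over the identity becomes $E_t$.
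\item[(N5)] The divisor $E_t$ is the blow-up of $\PP^3$ at the 12 points and the 16 lines of the reflection arrangement of $t$ given by the $A_3\subset t$ and the $A_2\subset t$. On it, $D_\alpha$ cuts out the plane of $\alpha$ if $\alpha\in t$, and the exceptional divisor over the point of $\alpha^\perp\cap t$ otherwise. The divisor $C_c$ cuts out the exceptional divisor over the corresponding line if $c$ has a factor in $t$, and is disjoint from $E_t$ otherwise.
\end{itemize}

The relations among the boundary divisors were described by Hacking, Keel and Tevelev \cite{HKT}. We include a proof of the form we need.

\begin{lem}\label{lem:rel}
One has $\sum n_\alpha D_\alpha+\sum m_cC_c\sim0$ for some $m_c$ if and only if $\sum_{\beta\perp\alpha}n_\beta=3n_\alpha$ for all $\alpha$. In this case $m_c$ is the sum of the $n_\alpha$ over any one factor of $c$. The condition holds if the quadratic form $\sum n_\alpha\alpha^2$ vanishes.
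\end{lem}
\begin{proof}
Intersecting a relation with the rulings of $C_c$ gives the formula for $m_c$. Intersecting it with the fibers of the six forgetful maps of $D_\alpha$, and adding, gives the condition on the $n_\alpha$. The orthogonality graph of the roots is strongly regular with parameters $(36,15,6,6)$, so its eigenvalue $3$ has multiplicity $15=76-61$. Hence every solution comes from a relation. If $\sum n_\beta\beta^2=0$, then the trace gives $\sum n_\beta=0$, and evaluation at $\alpha$ gives the condition.
\end{proof}

Fix a cusp $c$, and write its factors as $\{\alpha_i\}$, $\{\beta_j\}$, $\{\gamma_k\}$, with indices in $\ZZ/3$. The remaining roots can be labelled $\rho_{ijk}$, in such a way that the roots of $c$ orthogonal to $\rho_{ijk}$ are $\alpha_i,\beta_j,\gamma_k$. Two of the $\rho_{ijk}$ are orthogonal if and only if they agree in exactly one index. The reflection in $\alpha_i$ exchanges the other two values of the first index, and similarly for $\beta_j$ and $\gamma_k$. The other cusps are the 27 cusps $c_{ijk}$ with factors
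\[
\{\alpha_i,\rho_{i\pm1,j,k}\},\qquad\{\beta_j,\rho_{i,j\pm1,k}\},\qquad\{\gamma_k,\rho_{i,j,k\pm1}\},
\]
and the twelve \emph{planar} cusps, each consisting of the $\rho_{ijk}$ on one affine plane $i\pm j\pm k=\mathrm{const}$. We write $D_{ijk}$ and $C_{ijk}$ for the divisors of $\rho_{ijk}$ and $c_{ijk}$, and $C_{\rm pl}$ for the sum of the twelve planar cusp divisors. Lemma \ref{lem:rel} gives
\begin{equation}\label{equ:R}
R:=3\sum_{\alpha\in c}D_\alpha-\sum D_{ijk}+\sum C_{ijk}+9C_c-3C_{\rm pl}\sim0.
\end{equation}
It also gives $U_0\sim U_1\sim U_2$ and $V_0\sim V_1\sim V_2$, where
\begin{equation}\label{equ:U}
U_j:=3D_{\beta_j}+\sum_{i,k}(D_{ijk}+2C_{ijk}),\qquad V_k:=3D_{\gamma_k}+\sum_{i,j}(D_{ijk}+2C_{ijk}).
\end{equation}

We shall need two bounds on multiplicities. By (N2), two orthogonal roots give a surface $S=D_\alpha\cap D_\beta$, which is a plane blown up at four points, with line class $H$. Three pairwise orthogonal roots give a curve $\Gamma$, which is a line in such a plane.

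\begin{lem}\label{lem:mult}
If $D$ is an effective divisor on $\oN$, then the class $D|_S+(\mult_SD)H$ is effective, and $\mult_\Gamma D\ge-D\cdot\Gamma$.
\end{lem}
\begin{proof}
We may assume that $D$ is integral. If $D$ has multiplicity $\mu$ along a smooth subvariety with conormal bundle $N^\vee$, then the leading term of its equation is a non-zero section of $\calO(D)\otimes\operatorname{Sym}^\mu N^\vee$. By (N2) the conormal bundles in question are $\calO_S(H)^{\oplus2}$ and $\calO_\Gamma(1)^{\oplus3}$.
\end{proof}

\section{The divisors outside the boundary}\label{sec:divisors}
We start with $E_t$. The Weyl denominator of $t$ is a function on $\TT$. It vanishes to order $1$, $3$ and $12$ along the root hypertori, the 16 surfaces and the identity respectively. It has poles of order $3$ and $5$ along the toric divisors of the minuscule coweights and the coroots. Thus (N4) gives
\begin{equation}\label{equ:E}
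12E_t\sim3\sum_{\alpha\notin t}D_\alpha-\sum_{\alpha\in t}D_\alpha+5\sum_{C_c\cap E_t=\emptyset}C_c-3\sum_{C_c\cap E_t\ne\emptyset}C_c.
\end{equation}

To construct $F_c$, choose $t$ containing a factor of $c$, and write
\begin{equation}\label{equ:torus}
\TT=\{(y_0,y_1,y_2;z_0,z_1,z_2)\in(\CC^*)^6\mid y_0y_1y_2=z_0z_1z_2\}/\CC^*.
\end{equation}
The roots of $t$ are the characters $y_i/z_j$ and $z_j/z_k$, and the latter form the chosen factor. For $a\in\ZZ/3$ put
\begin{equation}\label{equ:X}
X_a=\prod_i(y_i-z_{a+i}),\qquad X'_a=\prod_i(y_i-z_{a-i}).
\end{equation}
The matrix $(y_i-z_j)$ has determinant zero, so that
\begin{equation}\label{equ:segre}
h:=X_0+X_1+X_2=X'_0+X'_1+X'_2,\qquad X_0X_1X_2=X'_0X'_1X'_2.
\end{equation}

\begin{pro}\label{pro:F}
There is an effective divisor $F_c$ satisfying \eqref{equ:F}.
\end{pro}
\begin{proof}
Consider the rational function $J=h^3/X_0X_1X_2$. It is not constant, since $h$ does not vanish identically on $y_0=z_0$. Along a prime divisor with valuation $v$, its order of pole is at most $\sum_av(X_a)-3\min_av(X_a)$, and the same holds with $X'$ in place of $X$. This bound is zero for $E_t$ and for all other divisors outside the boundary. For the boundary divisors it is given in the following table. Toric divisors are listed by their cocharacters, up to permutations of the $y_i$ and of the $z_j$, and for them $v(y_i-z_j)=\min(v(y_i),v(z_j))$.
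\[
\begin{array}{c|c|c|c|c}
\text{type}&\text{subtori}&\text{cocharacters}&\text{number}&\text{bound}\\ \hline
D&z_j=z_k&(1,-1,0;0,0,0)&3+6&0\\
D&y_i=z_j&\pm(1,0,0;1,0,0)&9+18&1\\
C&y_i=z_j=z_k&\pm(1,-1,-1;-1,0,0)&9+18&2\\
C&y\text{ is a permutation of }z&(0,0,0;1,-1,0)&6+6&0\\
C&z_0=z_1=z_2&&1&0
\end{array}
\]
The last row is $C_c$. The nine divisors in the first row meet $C_c$, so the second row consists of the $D_{ijk}$. Each divisor in the third row meets one of the divisors $z_j=z_k$, so this row consists of the $C_{ijk}$.

Along $C_c$ the ratios $X_a/X_b$ are equal to $1$. Since the plane cubic $h^3=27X_0X_1X_2$ is singular at $(1:1:1)$, the function $J-27$ vanishes to order at least two along $C_c$. Therefore
\[
F_c:=\dv(J-27)+\sum(D_{ijk}+2C_{ijk})-2C_c
\]
is effective.
\end{proof}

Only the class of $F_c$ will matter to us. It is invariant under the stabilizer of $c$.

\begin{lem}\label{lem:F}
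We have $F_c\notin\calB$. If $\alpha\notin c$ and $s_\alpha$ is the reflection in $\alpha$, then $F_c+F_{s_\alpha c}\in\calB$.
\end{lem}
\begin{proof}
The cusp $c$ and three parallel planar cusps partition the roots. By Lemma \ref{lem:rel}, their four coefficients in any relation add up to $\frac13\sum n_\alpha$. This is zero, because summing the condition of that lemma gives $15\sum n_\alpha=3\sum n_\alpha$. Hence the sum of these four coefficients is a linear form on $\Pic_\QQ(\oN)$. It is non-negative on $\calB$ and equals $-2$ on $F_c$.

If $\alpha=\rho_{ijk}$, then $s_\alpha c$ differs from $c$ and contains $\alpha_i$. So the negative term in each of the two expressions \eqref{equ:F} is cancelled by the other expression.
\end{proof}

\section{The moduli space of cubics with a chain of three lines}\label{sec:A3}
In this section $\Sigma$ has type $A_3$. Write the roots of $E_6$ as $e_i\pm e_j$ with $1\le i<j\le5$, which form $D_5$, and $w+\frac12\sum\varepsilon_ie_i$, where $\varepsilon_i=\pm1$, $\prod\varepsilon_i=1$, and $w$ is orthogonal to the $e_i$. Below, $j$ and $k$ range over $\{3,4,5\}$, and we take $\Sigma=\{e_j\pm e_k\}$. For $i=1,2$ let $t_i\supset\Sigma$ be the tritangent consisting of the roots of $D_5$ not involving $e_i$.

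The $W(\Sigma)$-orbit sums of the $D_\alpha$ are
\[
P_0=\sum D_{e_j\pm e_k},\qquad P_i=\sum D_{e_i\pm e_j}\quad(i=1,2),\qquad Z_\pm=D_{e_1\pm e_2},
\]
and four sums $N_\varepsilon$, indexed by $\varepsilon=(\varepsilon_1,\varepsilon_2)$. Every cusp has exactly one factor in $D_5$, and the orbits of cusps are distinguished by this factor. We write $Q_0$ for the orbit sum when the factor involves the indices $3,4,5$, write $Q_i$ ($i=1,2$) when it involves $i,j,k$, and write $Q_\pm$ when it contains $e_1\pm e_2$.

By the last assertion of Lemma \ref{lem:rel} we have the relations
\begin{gather}
2Z_--2Z_++\sum\varepsilon_1\varepsilon_2N_\varepsilon+2Q_--2Q_+\sim0,\label{equ:rel1}\\
P_0-P_1-P_2+3Z_++3Z_-+3Q_0-Q_1-Q_2+Q_++Q_-\sim0.\label{equ:rel2}
\end{gather}

\begin{lem}\label{lem:E}
For any tritangent $t$ and any root $\alpha\notin t$ we have $E_t+E_{s_\alpha t}\in\calB$.
\end{lem}
\begin{proof}
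All such pairs $(t,\alpha)$ are conjugate to $(t_1,e_1-e_2)$. Adding the formulas \eqref{equ:E} for $t_1$ and $t_2$ to twice \eqref{equ:rel2}, we find
\[
E_{t_1}+E_{t_2}\sim Z_++Z_-+\tfrac12\sum N_\varepsilon+Q_++Q_-.\qedhere
\]
\end{proof}

\begin{teo}\label{teo:A3}
Let $D$ be a $W(\Sigma)$-invariant effective divisor containing no boundary divisor and neither of $E_{t_1},E_{t_2}$. Then $D\in\calB$.
\end{teo}
\begin{proof}
Using \eqref{equ:rel1} to make the coefficients of $Z_+$ and $Z_-$ equal, we write
\[
D\sim\sum_{i=0}^2(p_iP_i+q_iQ_i)+z(Z_++Z_-)+\sum\nu_\varepsilon N_\varepsilon+q_+Q_++q_-Q_-.
\]

We first restrict to $Z_+\cong\Msix$. Label the points so that $Z_-$ cuts out $\Delta_{56}$, and let $a,b\le4$. Then $Q_+$ cuts out the six $\Delta_{ab5}$, while the two $N_\varepsilon$ with $\varepsilon_1\varepsilon_2=-1$ cut out $\sum\Delta_{a5}$ and $\sum\Delta_{a6}$. On a fiber of the map forgetting point $5$ or point $6$, the divisor $D$ has degree $-z+z+4\nu_\varepsilon$.

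For a second covering family, take the pencil of conics through four points of $\PP^2$, with points $5$ and $6$ given by the ordered intersection with a general line. This curve meets $\Delta_{56}$ twice, each $\Delta_{ab5}$ once, and no other boundary divisor. Its $H$-degree is $4$, so $D$ has degree $-4z+2z+6q_+$ on it. Together with the same curves in $Z_-$ and a ruling in $Q_0$, this gives
\begin{equation}\label{equ:A3a}
\nu_\varepsilon\ge0,\qquad 3q_\pm\ge z,\qquad 3p_0\ge q_0.
\end{equation}

Next we restrict to $E_{t_2}$, which is a blow-up of $\PP^3$ with coordinates $x_1,x_3,x_4,x_5$. By (N5), the divisors $P_0$ and $P_1$ cut out the planes $x_j=\pm x_k$ and $x_1=\pm x_j$. Both $Z_+$ and $Z_-$ cut out the exceptional divisor over $o=(1:0:0:0)$. Consider the map $\PP^3\to\PP^3$ of degree $8$ given by $y_i=x_i^2$. The lines belonging to $Q_0$ form the preimage of the line $L_0=\{y_3=y_4=y_5\}$, and those belonging to $Q_1$ form the preimage of the three lines $y_1=y_j=y_k$.

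A general plane in the target meets these four lines in four points in general position. In this plane take a general line through the point on $L_0$, or a general conic through all four points. The strict transform of the preimage of the line meets $Q_0$ in $8$ points and $P_1$ in $24$ points. That of the conic meets $Q_0$ in $8$ points and $Q_1$ in $24$ points. Neither meets any other boundary divisor.

Now repeat the construction with a general plane through the point $(1:0:0:0)$ of $L_0$. The only change is that the 8 points on $Q_0$ are replaced by four smooth branches through $o$ with general tangents. They contribute $4\cdot2z$ to the degree of $D$, in place of $8q_0$. In all four families, every component of a general member passes through a general point of $E_{t_2}$, so $D$ has non-negative degree on it. With the same argument for $E_{t_1}$ we obtain
\begin{equation}\label{equ:A3b}
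\min(z,q_0)+3\min(p_i,q_i)\ge0\qquad(i=1,2).
\end{equation}

By adding a multiple of \eqref{equ:rel2} we may arrange that $\min(z,q_0)=0$. Then \eqref{equ:A3a} and \eqref{equ:A3b} show that all coefficients are non-negative.
\end{proof}

\section{The moduli space of cubics with three skew lines}\label{sec:A2A1}
We return to the notation of \S\ref{sec:setup} for a fixed cusp $c$, and take $\Sigma=\{\alpha_0,\alpha_1,\alpha_2,\beta_0\}$, which has type $A_2+A_1$. The aim of this section is the following result.

\begin{teo}\label{teo:A2A1}
Let $D$ be a $W(\Sigma)$-invariant effective divisor containing no boundary divisor. Then $D\in\calB+\RR_{\ge0}F_c$.
\end{teo}

The group $W(\Sigma)$ acts by all permutations of $i$ and by $j\mapsto-j$. It is therefore transitive on the planar cusps. Using \eqref{equ:R} and \eqref{equ:U} we can write
\begin{equation}\label{equ:normal}
D\sim q_1\sum D_{\alpha_i}+q_2\sum D_{\beta_j}+q_3\sum D_{\gamma_k}+\sum(a_{jk}D_{ijk}+2b_{jk}C_{ijk})+2eC_c,
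\end{equation}
with $a_{1k}=a_{2k}$ and $b_{1k}=b_{2k}$. The argument depends on the sign of $e$.

\begin{pro}\label{pro:epos}
If $e\ge0$, then $D\in\calB$.
\end{pro}
\begin{proof}
Let $\mu_{jk}$ be the multiplicity of $D$ along $S=D_{\beta_j}\cap D_{\gamma_k}$. The four exceptional curves of $S$ are cut out by $C_c$ and the three $C_{ijk}$. The $D_{\alpha_i}$ cut out the three boundary lines through the point belonging to $C_c$, and the $D_{ijk}$ cut out the other three. We intersect the effective class of Lemma \ref{lem:mult} with a general line through that point, and with a general conic through all four points. This gives
\begin{equation}\label{equ:mu}
\mu_{jk}\ge q_2+q_3-3a_{jk}-2e,\qquad\mu_{jk}\ge q_2+q_3-3b_{jk}-e.
\end{equation}

The restriction of $D$ to $C_c$ has tridegree $(3q_1-2e,3q_2-2e,3q_3-2e)$. In particular $3q_1\ge2e$. Let $Z$ be its restriction to a general fiber $\PP^1\times\PP^1$ of the first projection. On this fiber $D_{\beta_j}$ and $D_{\gamma_k}$ cut out lines $l_j$ and $l'_k$ of the two rulings, and $Z$ has multiplicity at least $\mu_{jk}$ at $l_j\cap l'_k$.

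We claim that $Z\sim\sum u_jl_j+\sum v_kl'_k$ with $u_j,v_k\ge0$, where $u_j+v_k$ is at least the multiplicity $m_{jk}$ of $Z$ at $l_j\cap l'_k$. To prove this we may remove from $Z$ those of the six lines that it contains. By the invariance of $D$ we then still have $m_{1k}=m_{2k}$. Now $Z\cdot l_1\ge\sum_km_{1k}$ and $Z\cdot l'_k\ge m_{0k}$. So we can take $u_0=Z\cdot l'_0$, $u_1=u_2=0$, and any $v_k\ge m_{1k}$ with sum $Z\cdot l_1$. This proves the claim. For the original $Z$ we obtain
\[
\sum u_j=3q_2-2e,\qquad\sum v_k=3q_3-2e,\qquad u_j+v_k\ge\mu_{jk}.
\]

Add to \eqref{equ:normal} the relation
\[
-\tfrac29eR+\tfrac13\sum_j\left(u_j-q_2+\tfrac23e\right)U_j+\tfrac13\sum_k\left(v_k-q_3+\tfrac23e\right)V_k\sim0.
\]
The coefficients of $D_{\alpha_i}$, $D_{\beta_j}$, $D_{\gamma_k}$, $C_c$ and $C_{\rm pl}$ become $q_1-\frac23e$, $u_j$, $v_k$, $0$ and $\frac23e$. Those of $D_{ijk}$ and $C_{ijk}$ become
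\[
\tfrac13(u_j+v_k-q_2-q_3+3a_{jk}+2e)\quad\text{and}\quad\tfrac23(u_j+v_k-q_2-q_3+3b_{jk}+e),
\]
which are non-negative by \eqref{equ:mu}.
\end{proof}

For $e<0$ we need some inequalities on a blow-up of $\Msix$. Call the six points $y_i,z_j$, with $i,j\in\ZZ/3$, and denote the boundary divisors by
\[
P_i=\Delta_{y_{i+1}y_{i-1}},\quad Q_j=\Delta_{z_{j+1}z_{j-1}},\quad D_{ij}=\Delta_{y_iz_j},\quad C_{ij}=\Delta_{y_iz_{j+1}z_{j-1}},\quad C=\Delta_{y_0y_1y_2}.
\]
We can identify $D_{\gamma_k}$ with $\Msix$ so that these are cut out by $D_{\alpha_i}$, $D_{\beta_j}$, $D_{ijk}$, $C_{ijk}$ and $C_c$.

The invariants \eqref{equ:X} map $\Msix$ onto the Segre cubic, with equations \eqref{equ:segre}. The plane $D_{ij}$ is given by $X_{j-i}=X'_{j+i}=0$. The $P_i$ and $Q_j$ are the six planes on which $X'$ is a permutation of $X$. The divisor $C$ lies over the node $(1:\dots:1)$, and $C_{ij}$ lies over the node where only $X_{j-i}$ and $X'_{j+i}$ are non-zero.

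Let $\tM\to\Msix$ be the blow-up at the six points $\bigcap_iD_{i\sigma(i)}$, where $\sigma$ is a permutation of $\ZZ/3$. These are the points with $X=0$ or $X'=0$. Let $\Psi$ be the sum of the exceptional divisors, and keep the names above for the strict transforms. The divisor of $X_0X_1X_2$ shows that
\begin{equation}\label{equ:Phi}
\Phi:=\sum(D_{ij}+2C_{ij})\sim3(H-\Psi).
\end{equation}

\begin{pro}\label{pro:threefold}
Suppose that the class
\begin{equation}\label{equ:classM}
p\sum P_i+q\sum Q_j+\sum(a_jD_{ij}+2b_jC_{ij})+2eC
\end{equation}
is effective on $\tM$. Then $p,q\ge0$, and both for $g=a$ and for $g=b$ we have
\[
g_j+e+\tfrac23q\ge0,\qquad\tfrac12(g_j+g_{j'})+e+\tfrac16q\ge0\quad(j\ne j').
\]
\end{pro}
\begin{proof}
Let $Z$ be an effective divisor in this class. By averaging we may assume that it is invariant under permutations of the $y_i$. The coefficients of $\sum P_i$ and of $\sum_iC_{ij}$ satisfy the asserted inequalities. By restricting \eqref{equ:U} we see that $Q_j$ has the form \eqref{equ:classM} with $p=e=0$, $q=\frac13$, $a_j=b_j=-\frac29$, and $a_{j'}=b_{j'}=\frac19$ for $j'\ne j$. These coefficients satisfy the inequalities as well. Hence we may assume that $Z$ contains none of the $P_i$, $Q_j$, $C_{ij}$. A ruling of $C_{ij}$ then gives
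\begin{equation}\label{equ:ruling}
2b_j\le2a_j+p.
\end{equation}

\emph{Step 1: restriction to a plane.}
On $D_{ij}$ the equation $h=0$ defines the line joining the two points blown up by $\tM\to\Msix$. This line contains no node. Its strict transform $L$ is a $(-1)$-curve on $D_{ij}$. It meets $P_i$ and $Q_j$ once each, has $D_{ij}\cdot L=-3$, and is disjoint from the other divisors in \eqref{equ:classM}. Thus $Z\cdot L=p+q-3a_j$.

Let $\Phi_\lambda\in|3(H-\Psi)|$ be a general member of the pencil $h^3=\lambda X_0X_1X_2$. Near a point of $L$ it has the equation $\xi^3=\lambda\delta$, where $\xi,\delta$ are part of a system of local coordinates, $D_{ij}=\{\delta=0\}$ and $L=\{\xi=\delta=0\}$. So $\Phi_\lambda$ is smooth along $L$ and tangent to $D_{ij}$ there, and $L$ is a $(-1)$-curve on $\Phi_\lambda$ too. It follows that
\begin{equation}\label{equ:flex}
Z|_{\Phi_\lambda}\text{ contains $L$ with multiplicity at least }3a_j-p-q.
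\end{equation}

Let $S$ be one of the $P_i$ or $Q_j$, with plane coordinates $X_0,X_1,X_2$. Denote by $N_r$ the exceptional curves over the three coordinate points, and by $N$ the one over $(1:1:1)$. Let $\Theta_r$ be the line $X_r=0$, let $T_r$ be the line $X_{r+1}=X_{r-1}$, and let $\Xi$ be the irreducible nodal cubic $h^3=27X_0X_1X_2$. The curves $L$ meet $S$ in the three points $h=X_r=0$. Let $\widetilde S\to S$ be the weighted blow-up at these points, with weight $1$ for $h$ and weight $3$ for $X_r$, and with exceptional curves $O_r$. On $\widetilde S$ the non-zero intersection numbers among these curves are
\begin{gather*}
O_r^2=-\tfrac13,\qquad T_r^2=N_r^2=N^2=-1,\qquad\Theta_r^2=\Xi^2=-4,\qquad\Xi\cdot N=2,\\
O_r\cdot\Theta_r=O_r\cdot\Xi=T_r\cdot\Theta_r=T_r\cdot\Xi=T_r\cdot N_r=T_r\cdot N=\Theta_r\cdot N_{r\pm1}=1.
\end{gather*}
The line $\Theta_r\subset S$ pulls back to $\Theta_r+3O_r$. The class $H=-S|_S$ pulls back to $\sum_r(\frac13\Theta_r+\frac23N_r+O_r)$.

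The order of $Z|_S$ along $O_r$ is its local intersection number with $\Phi_\lambda\cap S$, which is bounded below by \eqref{equ:flex}. Subtracting these bounds from the pullback of $Z|_S$, we obtain an effective class
\begin{equation}\label{equ:classS}
x\sum(T_r+O_r)+\sum(a'_rΘ_r+2b'_rN_r)+2eN
\end{equation}
on $\widetilde S$. After renumbering the coordinates, its coefficients are
\[
(x,a'_r,b'_r)=\begin{cases}(q,\ a_r-p/3,\ b_r-p/3)&\text{if }S=P_i,\\(p,\ a_j-q/3,\ b_j-q/3)&\text{if }S=Q_j.\end{cases}
\]

\emph{Step 2: five nef classes.}
Each of the following effective divisors has degree zero on all of its components, and is therefore nef.
\[
\begin{array}{c|l|l}
&\text{divisor on }\widetilde S&\text{intersection with \eqref{equ:classS}}\\ \hline
(0)&\Xi+2N&12x\\
(1)&3\Xi+4\sum T_r+\sum\Theta_r&12x+12\sum b'_r+36e\\
(2)&\Xi+4T_0+3\Theta_0+\Theta_1+\Theta_2+4N_1+4N_2&20x+12b'_0+12e\\
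(3)&\Xi+2T_1+2T_2+\Theta_1+\Theta_2+2N_0&8x+6b'_1+6b'_2+12e\\
(4)&\Xi+T_0+3O_0&4x+4a'_0+2b'_0+6e
\end{array}
\]
The indices may be permuted arbitrarily. Row (0) gives $p,q\ge0$. Row (1) on $Q_j$ gives
\[
3b_j+3e+p-q\ge0.
\]
Rows (2) and (3) on $P_i$ give
\[
3b_j+3e+5q-p\ge0,\qquad\tfrac32(b_j+b_{j'})+3e+2q-p\ge0.
\]
Eliminating $p$ by means of the previous inequality yields both assertions for $g=b$. Row (4) on $P_i$ gives $4q+4a_j+2b_j+6e\ge2p$. With \eqref{equ:ruling} this implies $6a_j+6e+4q\ge p\ge0$, which is the first assertion for $g=a$.

\emph{Step 3: the last inequality.}
Let $\omega$ be a primitive cube root of unity. Putting
\[
z_j=\omega^j,\qquad y_i=\frac{m_1\omega^i+m_2}{m_3\omega^i+m_4}
\]
defines a birational map $\PP^3\dashrightarrow\Msix$. The complement of $M_{0,6}$ in $\PP^3$ consists of nine planes, which correspond to the $D_{ij}$, and the quadric $m_1m_4=m_2m_3$, which corresponds to $C$. The components of $\Psi$ correspond to the blow-ups of the six M\"obius transformations preserving $\{1,\omega,\omega^2\}$. The divisor $Q_0$ corresponds to the blow-up of the line $\Lambda=\{m_1=m_3,\ m_2=m_4\}$, which lies on the quadric and on the three planes $D_{i0}$. Hence $Z$ transforms into an effective divisor $Z'$ of degree $d=3\sum a_j+4e$. It has multiplicity at least $\mu=\sum a_j$ at the six points, and at least $\nu=3a_0+2e-q$ along $\Lambda$.

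Now consider the dominant map $\PP^3\dashrightarrow\PP^3$ given by the quartics
\[
(m_1,m_4)=(n_2^3-n_3^3)\,(n_1,n_4),\qquad(m_2,m_3)=(n_1^3-n_4^3)\,(n_2,n_3).
\]
It contracts the six planes $(n_1^3-n_4^3)(n_2^3-n_3^3)=0$ to the six points. It maps the two skew lines $(n_3,n_2)=\pm\sqrt{-1}\,(n_1,n_4)$, which lie in none of these planes, to $\Lambda$. Substituting the quartics into $Z'$ and removing the six planes leaves an effective divisor of degree at most $4d-6\mu$, with multiplicity at least $\nu$ along both skew lines. Their transversals cover $\PP^3$, so $4d-6\mu\ge2\nu$. This reads $6(a_1+a_2)+12e+2q\ge0$. The other pairs $j,j'$ follow by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:A2A1}]
By Proposition \ref{pro:epos} we may assume $e<0$. Fix $k$. The six points that we blew up in $D_{\gamma_k}\cong\Msix$ are its intersections with the curves $\Gamma=\bigcap_iD_{i\sigma(i)k}$. The only further boundary divisors meeting such a curve belong to planar cusps, so $D\cdot\Gamma=q_3-\sum_ja_{jk}$. By Lemma \ref{lem:mult}, the pullback of $D|_{D_{\gamma_k}}$ to $\tM$ remains effective after subtracting $(\sum_ja_{jk}-q_3)\Psi$. The resulting class is
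\[
q_1\sum P_i+q_2\sum Q_j+\sum_{i,j}(a_{jk}D_{ij}+2b_{jk}C_{ij})+2eC-q_3(H-\Psi).
\]
By \eqref{equ:Phi} it has the form \eqref{equ:classM}, with $g_j=g_{jk}-q_3/3$ for $g=a,b$. We apply Proposition \ref{pro:threefold} to it, and also to the analogous class obtained from $D_{\beta_0}$. Since $g_{1k}=g_{2k}$, this gives $q_1,q_2,q_3\ge0$ and
\begin{equation}\label{equ:final}
g_{0k}+e\ge\tfrac13q_3-\tfrac23q_2,\qquad g_{0k}+e\ge\tfrac13q_2-\tfrac23q_3,\qquad g_{1k}+e\ge\tfrac13q_3-\tfrac16q_2.
\end{equation}

Put $u=\frac13\min(2q_2,\,2q_3-q_2)$. Express $D+eF_c$ by means of \eqref{equ:normal} and \eqref{equ:F}, and add the relation $u(U_0-\frac12U_1-\frac12U_2)\sim0$. The coefficient of $C_c$ becomes zero. The coefficients of the $D_\alpha$ with $\alpha\in c$ are $q_1$, $q_2+3u$, $q_2-\frac32u$ and $q_3$, and all of these are non-negative. Up to the factor $2$, the remaining coefficients are $g_{0k}+e+u$ and $g_{1k}+e-\frac12u$, which are non-negative by \eqref{equ:final}. Thus $D+eF_c\in\calB$.
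\end{proof}

\section{The non-polyhedral cones}\label{sec:nonpoly}
Subsystems $\Sigma$ of type $A_2$ or $4A_1$ lie in a tritangent, so that $G=W(\Sigma)$ acts on the torus $\TT$ of (N4). In each case we shall choose a $G$-equivariant quotient map $\TT\to\TT'$ with two-dimensional fibers. We compactify its generic fiber using the rays of the Weyl fan that lie in the kernel, and blow up the points where it meets the 16 surfaces of (N4). The result is a smooth projective rational surface $Y$ over $\CC(\TT')$, on which $G$ acts semilinearly. The blown-up points are rational, so the Picard group and the effective cone of $Y$ can be computed over the algebraic closure. Put $V=\Pic_\RR(Y)^G$.

\begin{lem}\label{lem:surface}
Suppose that $\oEff(\oM_\Sigma)$ is polyhedral and $\dim V\ge3$. Then $\oEff(Y)\cap V$ is generated by finitely many orbit sums of curves of negative self-intersection. In particular its dual, the cone of nef classes in $V$, is rational polyhedral.
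\end{lem}
\begin{proof}
By (N4) every prime divisor of $Y$ is, as a valuation, a prime divisor of $\oN$. Discarding all other prime divisors defines an equivariant map $\Pic(\oN)\to\Pic(Y)$ that takes the effective cone onto the effective cone. The image of $\oEff(\oM_\Sigma)$ is polyhedral, hence closed, and so it equals $\oEff(Y)\cap V$.

This cone contains the round cone of classes in $V$ with non-negative square and non-negative degree. The round cone has only one supporting hyperplane along each boundary ray, whereas an extremal ray of our polyhedral cone lies on at least two facets. So every extremal class has negative square. The negative part of its Zariski decomposition is then non-zero and invariant. By extremality the class is proportional to the orbit sum of one component of this negative part.
\end{proof}

\begin{pro}\label{pro:A2}
The cone $\oEff(\oM_{A_2})$ is not polyhedral.
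\end{pro}
\begin{proof}
We use the coordinates \eqref{equ:torus}, with $G$ permuting the $z_j$, and project to $(z_0:z_1:z_2)$. Then $Y$ is the toric del Pezzo surface $y_0y_1y_2=z_0z_1z_2$ of degree $6$, blown up at the six points where $y$ is a permutation of $z$. The group $G$ preserves each toric boundary curve and is transitive on the six points. Hence $\dim V=5$.

Consider the anticanonical pencil
\[
w\Big(\sum y_i-\sum z_j\Big)=z_0z_1z_2\Big(\sum y_i^{-1}-\sum z_j^{-1}\Big),\qquad w\in\PP^1.
\]
For $w=z_j$ its member consists of the three curves $y_i=z_j$, and these three members are disjoint on $Y$. So the pencil is a fibration. The toric boundary curves and the exceptional curves are sections of it.

We claim that all other fibers are irreducible. In the torus, the fiber over $w$ consists of the ordered triples of roots of the cubics $\prod(x-z_j)+\lambda x(x-w)$, where the factor $x-w$ is omitted if $w=\infty$. For $w\ne z_0,z_1,z_2$ the rational function $\prod(x-z_j)/x(x-w)$ has degree three, and the fiber is irreducible unless this triple cover is Galois. In that case $0$ and $\infty$ would lie in one orbit of the M\"obius transformation that permutes the $z_j$ cyclically. This is false for generic $z_j$, which proves the claim.

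Thus there are only three orbit sums of negative curves orthogonal to $K_Y$. On the other hand $-K_Y$ is nef of square zero, so it spans an extremal ray of the nef cone in $V$. If the conclusion of Lemma \ref{lem:surface} held, it would be orthogonal to $\dim V-1=4$ linearly independent such orbit sums.
\end{proof}

\begin{pro}\label{pro:4A1}
The cone $\oEff(\oM_{4A_1})$ is not polyhedral.
\end{pro}
\begin{proof}
Write $\TT=(\CC^*)^4/\pm1$, with coordinates $\tau_i$ and roots $\tau_i\tau_j^{\pm1}$. Take $\Sigma=\{\tau_1\tau_2^{\pm1},\tau_3\tau_4^{\pm1}\}$ and project to $(\tau_3,\tau_4)$. Then $Y$ is $\PP^1\times\PP^1$ blown up at the four torus-fixed points and at the eight points $(\tau_j^{\pm1},\tau_j^{\pm1})$, $j=3,4$. Put $x_i=(\tau_i-1)/(\tau_i+1)$ for $i\le4$, and $x_5=1$. In the coordinates $(x_1,x_2)$ the twelve points are $(\pm x_j,\pm x_j)$ for $j=3,4,5$, with independent signs.

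Let $\eta$ be the class of bidegree $(1,1)$, and let $\Delta_\pm$ be the strict transform of $x_1=\pm x_2$, so that $-K_Y\sim\Delta_++\Delta_-$. Let $P_j^\pm$ be the sum of the two exceptional curves of index $j$ that meet $\Delta_\pm$. Let $B_j\sim2\eta-2P_j^+-2P_j^-$ be the sum of the four rulings through the points of index $j$. The space $V$ has the basis $\eta$, $P_3^\pm+P_4^\pm$, $P_5^\pm$. For $j=3,4$ put
\[
r_j^\pm=\eta-P_j^\pm-P_5^\mp,\qquad r_\pm=r_3^\pm+r_4^\pm.
\]
Then $(r_j^\pm)^2=-2$, $r_3^\pm\cdot r_4^\pm=0$, $r_\pm^2=-4$ and $r_+\cdot r_-=8$. All these classes are orthogonal to $\Delta_+$ and $\Delta_-$.

Let $\Pi\subset V$ be the rational plane spanned by $r_+$ and $r_-$. Its classes of non-negative square and degree form the cone $\Pi^+$ with the irrational edges
\[
r_++(2\pm\sqrt3)\,r_-.
\]
We shall show that all classes in $\Pi^+$ are nef. Then the nef cone meets $\Pi$ exactly in $\Pi^+$, and the proposition follows from Lemma \ref{lem:surface}.

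The class $L=r_++r_-\sim B_5+\frac12(B_3+B_4)$ is nef, since it has degree $0$ or $2$ on each component of the $B_j$. Let $w_\pm$ be the product of the reflections of $\Pic(Y)$ in $r_3^\pm$ and $r_4^\pm$. It acts on $\Pi$ as the reflection in $r_\pm$, and $w_+w_-$ has trace $14$ on $\Pi$. Hence the classes $wL$ with $w\in\langle w_+,w_-\rangle$ span a dense subcone of $\Pi^+$. It suffices to show that $wL\cdot Z\ge0$ for every irreducible curve $Z$ with $Z^2<0$. This is clear for $Z=\Delta_\pm$. By adjunction any other such curve is a $(-1)$-curve, or a $(-2)$-curve disjoint from $\Delta_+\cup\Delta_-$.

Suppose that $Z$ is an effective integral class with $Z^2=K_Y\cdot Z=-1$. The isometry $w_\pm$ fixes $K_Y$ and the nef class $\eta-P_5^\mp$, on which $K_Y$ is negative. So $K_Y-w_\pm Z$ is not effective, and $w_\pm Z$ is effective by Riemann--Roch. By induction $w^{-1}Z$ is effective for all $w$, and therefore $wL\cdot Z\ge0$.

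Finally, let $Z$ be a $(-2)$-curve, with equation $f(x_1,x_2)=0$. Since $Z$ misses $\Delta_+$, the polynomial $f(x,x)$ has degree $Z\cdot\eta$, and its roots consist of $Z\cdot P_j^+$ elements of $\{x_j,-x_j\}$ for each $j$, counted with multiplicity. The same holds for $f(x,-x)$ with $P_j^-$. These two polynomials have the same constant term, and the same leading coefficient up to sign. Their roots therefore have the same product up to sign. As $x_3$ and $x_4$ are algebraically independent, we get $Z\cdot P_j^+=Z\cdot P_j^-$ for $j=3,4$, and then also for $j=5$ by comparing degrees. Thus $Z\cdot r_+=Z\cdot r_-=\frac12Z\cdot L\ge0$, so $Z$ is non-negative on $\Pi^+$.
\end{proof}

We can now complete the proofs of the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{teo:main} and Corollary \ref{cor:boundary}]
Subsystems of $E_6$ of the same type are conjugate, and every $nA_1$ lies in a $4A_1$. A linear section of a polyhedral cone is polyhedral. Hence (i) follows from \eqref{equ:slice} and Propositions \ref{pro:A2} and \ref{pro:4A1}.

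Any other $\Sigma$ contains a subsystem of type $A_3$ or $A_2+A_1$. By Theorems \ref{teo:A3} and \ref{teo:A2A1} and averaging, $\Eff(\oM_\Sigma)$ is generated by $W(\Sigma)$-orbit sums of boundary divisors, of classes $E_t$, and of classes $F_c$. If $\Sigma$ contains a root $\alpha\notin t$, then
\[
\sum_{g\in W(\Sigma)}gE_t=\tfrac12\sum_{g\in W(\Sigma)}g(E_t+E_{s_\alpha t})\in\calB
\]
by Lemma \ref{lem:E}. Lemma \ref{lem:F} disposes of the $F_c$ with $\Sigma\not\subset c$ in the same way. So the divisors listed in (ii) generate the cone.

A prime divisor that is covered by a family of irreducible curves on which it has negative degree is rigid and extremal \cite[Lemma 4.1]{CC}. For the image of $C_c$ we use a ruling. For the image of $E_t$ with $t\supset\Sigma$ we use a general line in $\PP^3$. For the image of $D_\alpha$ we use the intersection of two general anticanonical divisors of $\Msix$. This curve misses all other $D_\beta$, because the anticanonical morphism contracts the $\Delta_{ab}$ to the double lines of the Igusa quartic. Hence these divisors are extremal, and by rigidity they span different rays.

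If $\Sigma\subset c$, then $c$ is unique, since $\Sigma$ contains an $A_2$. Moreover $\Sigma$ then contains $A_2+A_1$ and so lies in no tritangent. Thus $F_c$ is the only generator outside the boundary, and it is extremal by Lemma \ref{lem:F}. This proves (ii). The subsystems in (i) all lie in a $D_4$, so the corollary follows from the list of subsystems of $E_6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:lines}]
If the lines and the canonical class span a lattice of rank at least $5$, then $\Sigma$ has rank at most $2$, and Theorem \ref{teo:main}(i) applies. Otherwise $\Sigma$ is the set of roots orthogonal to at most three of the lines. It then has the type shown in the table, and Theorem \ref{teo:main}(ii) applies.

For $\Sigma=E_6,D_5,A_4,D_4,A_2+A_1,A_3$ the group $W(\Sigma)$ has $1,2,5,4,12,9$ orbits on roots and $1,1,2,2,8,5$ orbits on cusps. This gives the numbers of boundary divisors. By Lemma \ref{lem:rel} and a dimension count, the $C_c$ are linearly independent, and $D_\alpha\mapsto\alpha^2$ identifies the quotient of $\Pic_\QQ(\oN)$ by their span with the 21-dimensional space of quadratic forms. The invariant quadratic forms have dimensions $1,2,4,4,8,7$. Adding the numbers of cusp orbits gives the Picard ranks.
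\end{proof}

\begin{rem}\label{rem:groups}
Let $G\subset W(E_6)$ be any subgroup containing $W(\Sigma)$ for some $\Sigma$ as in Theorem \ref{teo:main}(ii). Then $\Eff(\oN/G)$ is generated by the images of the divisors listed there. This applies, for example, to cubic surfaces with a chosen tritangent plane, or with an unordered set of at most three lines. We do not know the answer for all subgroups of $W(E_6)$.
\end{rem}

\end{document}
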